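\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\mincut}{\mathrm{mincut}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\poly}{\mathrm{poly}}

\title{Vertex Sparsifiers for Hyperedge Connectivity via a Wronskian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jiang, Huang, Saranurak and Zhang [ESA'22] proved that every hypergraph with $k$ terminals has a \emph{vertex sparsifier for $c$-hyperedge connectivity} with $O(kc^3)$ hyperedges. They compute one in almost-linear time when $c$ and the rank are constant, and in polynomial time for all parameters at the price of a $\log^{1.5}(kc)$ factor in the size.

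We give a short proof of both results, in which the logarithmic factor disappears: $2kc^3$ hyperedges can be reached in randomized polynomial time. The size bound and the polynomial-time algorithm follow from a $2\times2$ determinant identity, Menger's theorem and the Schwartz--Zippel lemma, without decomposing the hypergraph. The almost-linear-time algorithm adds only expander decomposition of ordinary graphs and a branching search.
\end{abstract}

\section{Introduction}

A sparsifier is a small graph that can stand in for a large one in cut computations. Edge sparsifiers keep all vertices and preserve all cuts, either approximately \cite{BK15} or exactly up to a threshold \cite{NI92}. Both kinds have been extended to hypergraphs \cite{CKN20,CX18}. Vertex sparsifiers preserve only the minimum cuts between designated terminals, and their size can be independent of the input graph \cite{HKNR98,KW20}.

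We consider the thresholded vertex sparsifiers of Chalermsook et al.~\cite{CDK21}, which underlie the dynamic connectivity algorithm of Jin and Sun \cite{JS21}. Let $G$ be a hypergraph with a set $\T$ of $k$ terminals, and let $c$ be a positive integer. A \emph{$(\T,c)$-sparsifier} is a hypergraph that gives the same value as $G$ to $\min\{c,\mincut(A,B)\}$ for all disjoint $A,B\subseteq\T$.

For graphs, Chalermsook et al.\ obtained $O(kc^4)$ edges from the cut covering lemma of Kratsch and Wahlstr\"om \cite{KW20}. Liu \cite{Liu23} lowered this to $O(kc^3)$, losing a factor polylogarithmic in the number of vertices in polynomial time. Jiang, Huang, Saranurak and Zhang \cite{JHSZ22} treated hypergraphs. In the notation of Theorem~\ref{thm:main}, their main theorem gives $O(kc^3)$ hyperedges in $O(p^{1+o(1)}+n(rc\log n)^{O(rc)}\log m)$ time, and $O(kc^3\log^{1.5}(kc))$ hyperedges in $\poly(m,n)$ time. Later work concerns vertex cuts \cite{SY22} and multicuts \cite{CO24,ESW26}. We know of no improvement or simplification of these two bounds; see also the tables of known results in \cite{ESW26}.

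The size bounds of \cite{CDK21,Liu23,JHSZ22} all come from cutting the graph recursively into well-connected pieces and applying matroid methods to each piece. We show that this recursion is unnecessary, and obtain the main theorem of \cite{JHSZ22} in a stronger form.

\begin{theorem}\label{thm:main}
Let $G$ be a hypergraph with $n$ vertices, $m$ hyperedges, rank $r$ and total size $p$, and let $\T$ be a set of $k$ terminals. For every integer $c\ge1$, randomized algorithms compute, with high probability,
\begin{enumerate}
\item a $(\T,c)$-sparsifier with at most $4kc^3$ hyperedges in $O(p\log p)+n(rc\log n)^{O(rc)}$ time, and
\item a $(\T,c)$-sparsifier with at most $2kc^3$ hyperedges in $\poly(m,n)$ time.
\end{enumerate}
\end{theorem}

As in \cite{JHSZ22}, the algorithms are Monte Carlo and the sparsifiers are contractions of $G$. Part (2) removes the logarithmic loss, which appears to be new for graphs as well. Its proof uses only Menger's theorem and the Schwartz--Zippel lemma. Part (1) also uses the expander decomposition of Saranurak and Wang \cite{SW19}. We do not need the other tools of \cite{JHSZ22}: divide and conquer with anchor vertices, unbreakable terminal sets, representative sets, approximate sparsest vertex cuts \cite{FHL08}, the pruned auxiliary graph, and local flow algorithms \cite{FNS20}.

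\paragraph{Open Problems.}
Liu \cite{Liu23} asks whether $O(kc^2)$ or even $O(kc)$ edges suffice. Jiang et al.\ ask for size $k\cdot\poly(c)$ in near-linear time when the rank is unbounded. We settle neither question. It would also be interesting to derandomize Part (2), as Koana and Kumabe \cite{KK26} recently did for the cut covering lemma.

\subsection{Technical Challenges}

The first challenge is to make the size linear in $k$. A hyperedge is \emph{essential} if contracting it changes a value that we must preserve. The argument of \cite{KW20} can be read as follows. There is a $kc$-dimensional space $\cH$ of functions on the hyperedges such that, for each essential hyperedge $e$, some product of two functions from $\cH$ is nonzero at $e$ and zero outside a small cut. The two factors live on opposite sides of that cut. Such products span a space of dimension quadratic in $k$. For a linear bound, we would like to take one factor from a fixed random subspace $\cR\subseteq\cH$ of dimension $O(c)$. Liu's truncation \cite{Liu23} achieves a similar saving, but only if one side of every small cut has $O(c)$ terminals. This hypothesis is the reason for the recursion, and for the sparsest cut computations that implement it.

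We avoid the hypothesis by subtracting two products. In general, no nonzero function of $\cR$ lives on one side of a given cut. However, $\cR$ contains functions that \emph{split}, $u=u^++u^-$ and $v=v^++v^-$, into members of $\cH$ living on the two sides. Then
\[
u^+v-v^+u\;=\;u^+v^--v^+u^-.
\]
Each product on the left has a factor in $\cR$, and each product on the right vanishes outside the cut. This expression is a discrete Wronskian, as in Green's identity. It also resembles the infinitesimal rotation of one side of a bar framework about a small separator. Its use here is the new step of the paper. The ingredients around it are known. Essential elements, contraction of one element at a time, and Lemma~\ref{lem:paths} come from \cite{KW20,Liu23}. Encoding disjoint paths by generic linear equations goes back to \cite{Mas72,LLW88}, and our equations are those of network coding \cite{CLL13}. Peeling off disjoint bases is the idea of \cite{NI92}, and was used for linear codes in \cite{KPS25}.

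The second challenge is speed. We keep the outer loop of \cite{CDK21,JHSZ22}, which repeatedly decomposes into expanders and sparsifies each of them. In an expander, one can list the small cuts with a connected small side. Jiang et al.\ observed that this list can miss alternative minimum cuts, and they added a pruning phase to compensate. Like them, we reduce to connected cuts by exchanging one component. We then find the alternatives directly, by running the same search from a set of terminals, so no pruning is needed.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:structure} relates sparsifiers to disjoint paths. Section~\ref{sec:poly} proves the size bound and Part (2) of Theorem~\ref{thm:main}. Section~\ref{sec:fast} proves Part (1).

\section{Preliminary}\label{sec:prelim}

In a hypergraph $G=(V,E)$, the multiset $E$ consists of nonempty subsets of $V$. The rank is $r=\max_e|e|$ and the total size is $p=\sum_e|e|$. For the input of Theorem~\ref{thm:main} we assume $k\ge1$ and $n,r\ge2$, since the other cases are trivial.

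\paragraph{Cuts.}
A \emph{cut} is a set $X\subseteq V$. Its sides are $X$ and $\bar X=V\setminus X$, and its boundary $\partial X$ consists of the hyperedges meeting both sides. We let $\mincut_G(A,B)$ be the least $|\partial X|$ with $A\subseteq X$ and $B\subseteq\bar X$, or $\infty$ if $A\cap B\ne\emptyset$. The volume of $X$ is $\vol(X)=\sum_{v\in X}\deg(v)$.

\paragraph{Induced Sub-Hypergraphs.}
The hypergraph $G[Z]$ has vertex set $Z$, and its hyperedges are the nonempty sets $e\cap Z$. A hyperedge meets at most one component of $G[Z]$. Hence, if $X$ is a union of components of $G[Z]$, we have a disjoint union
\begin{equation}\label{eq:components}
\partial Z=\partial X\sqcup\partial(Z\setminus X).
\end{equation}

\paragraph{Contractions.}
For $F\subseteq E$, let $G_F$ be the result of contracting every hyperedge outside $F$. Its vertices are the components of $(V,E\setminus F)$, and $\pi$ maps each vertex of $G$ to its component. Its terminals are $\pi(\T)$, and its hyperedges are the sets $\pi(f)$ for $f\in F$, which we identify with the members of $F$. The map $Y\mapsto\pi^{-1}(Y)$ is a boundary-preserving bijection from the cuts of $G_F$ to the cuts $X$ of $G$ with $\partial X\subseteq F$.

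\paragraph{Two Classical Facts.}
By Menger's theorem, the maximum number of vertex-disjoint paths from one vertex set of a digraph to another equals the minimum size of a vertex set meeting all such paths. By the Schwartz--Zippel lemma \cite{Sch80,Zip79}, a nonzero polynomial of degree $d$ over $\F_q$ vanishes at a uniformly random point with probability at most $d/q$.

\section{Structural Properties of Small Cuts}\label{sec:structure}

\subsection{Covers and $(\T,c)$-Sparsifiers}

Following \cite{JHSZ22}, we call $G_F$ a \emph{$(\T,c)$-sparsifier} of $G$ if, for all disjoint $A,B\subseteq\T$,
\[
\min\{c,\mincut_G(A,B)\}=\min\{c,\mincut_{G_F}(\pi(A),\pi(B))\}.
\]
The map $\pi$ may merge terminals. If they must remain distinct, add each $t\in\T$ back as a new vertex, joined to $\pi(t)$ by $c$ parallel edges. This costs $kc$ further edges, and no cut of value below $c$ separates $t$ from $\pi(t)$.

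\begin{definition}[Covers]
A cut $X$ is \emph{light} if $|\partial X|<c$. A cut $X'$ is a \emph{replacement} for $X$ if $X'\cap\T=X\cap\T$ and $|\partial X'|\le|\partial X|$. A set $F\subseteq E$ is a \emph{cover} if every light cut has a replacement with boundary contained in $F$.
\end{definition}

Replacement is transitive and commutes with taking complements. Any superset of a cover is a cover.

\begin{lemma}\label{lem:cover}
If $F$ is a cover of $G$, then $G_F$ is a $(\T,c)$-sparsifier of $G$, and every cover of $G_F$ is a cover of $G$.
\end{lemma}

\begin{proof}
The value $\mincut_{G_F}(\pi(A),\pi(B))$ is the least $|\partial X|$ over the cuts of $G$ with $A\subseteq X$, $B\subseteq\bar X$ and $\partial X\subseteq F$. So it is at least $\mincut_G(A,B)$. If $\mincut_G(A,B)<c$, replacing a minimum cut gives equality.

Now let $F'$ be a cover of $G_F$. A light cut of $G$ has a replacement $\pi^{-1}(Y)$, where $Y$ is light in $G_F$. In turn $Y$ has a replacement $Y'$ with boundary in $F'$, and $\pi^{-1}(Y')$ replaces the original cut.
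\end{proof}

\subsection{Essential Hyperedges and Disjoint Paths}

\begin{definition}[Essential Hyperedges]
A hyperedge $e$ is \emph{essential} if $E\setminus\{e\}$ is not a cover. A \emph{witness} for $e$ is a light cut $X$ all of whose replacements $X'$ satisfy $|\partial X'|=|\partial X|$ and $e\in\partial X'$.
\end{definition}

Every essential hyperedge $e$ has a witness: take a light cut whose replacements all have $e$ in their boundary, and pass to a replacement with the smallest boundary. The complement of a witness is also a witness.

For every terminal $t$, create $c$ \emph{sources}, each a labelled copy of the set $\{t\}$. A \emph{node} is a source or a hyperedge. Let $N$ be the set of nodes, and let $N_X$ be the set of nodes contained in $X$. Thus $N=N_X\sqcup\partial X\sqcup N_{\bar X}$. For $f\in\partial X$, an \emph{$X$-path to $f$} is a sequence $g_0,\dots,g_j,f$ with $j\ge0$ in which consecutive terms intersect, $g_0\in N_X$ is a source, and $g_1,\dots,g_j\in N_X$ are distinct hyperedges.

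\begin{lemma}\label{lem:paths}
Let $X$ be a witness for $e$. There are $|\partial X|+1$ $X$-paths, pairwise disjoint in $N_X$, consisting of one path to each $f\in\partial X$ and one extra path to $e$.
\end{lemma}

\begin{proof}
Let $e'$ be a new copy of $e$, and let $C'=\partial X\cup\{e'\}$. Form a digraph on $N_X\cup C'$, with an arc $g\to f$ whenever $g\in N_X$, $f$ is not a source, and $g\cap f\ne\emptyset$. We want $|C'|$ disjoint paths from the sources to $C'$. If they do not exist, Menger's theorem gives a set $Z$ with $|Z|\le|\partial X|<c$ that meets every such path.

Let $X'\subseteq X$ be the union of the nodes of $N_X$ that can be reached from a source while avoiding $Z$. Every terminal in $X$ has a source outside $Z$, so $X'\cap\T=X\cap\T$. A hyperedge of $N_X\cup C'$ that meets $X'$ and is not in $Z$ can be reached while avoiding $Z$. It is therefore not in $C'$, and it is contained in $X'$. Hence $\partial X'\subseteq Z$, and $X'$ is a replacement for $X$. Since $X$ is a witness, $|\partial X'|=|\partial X|$ and $e\in\partial X'$. But then $e'$ meets $X'$, so $e'\in Z$ as well. This gives $|Z|>|\partial X|$, a contradiction.
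\end{proof}

\section{$(\T,c)$-Sparsifiers with $2kc^3$ Hyperedges in Polynomial Time}\label{sec:poly}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:essential}
Given $G$, $\T$, $c$ and a prime $q$, one can compute in $\poly(m,n,c,\log q)$ time a set of at most $2kc^3$ hyperedges that, with probability at least $1-7cm^2/q$, contains every essential hyperedge.
\end{theorem}

We first derive its two consequences.

\begin{proof}[Proof of Theorem~\ref{thm:main} (2)]
If $m\le2kc^3$, return $G$. Otherwise $c\le m$. For a constant $a$, choose a prime $q$ between $7cm^3n^a$ and twice that number. While more than $2kc^3$ hyperedges remain, apply Theorem~\ref{thm:essential} to the current hypergraph and contract one hyperedge outside the returned set. With probability at least $1-n^{-a}$, none of these at most $m$ hyperedges is essential when it is contracted. By Lemma~\ref{lem:cover}, the remaining hyperedges then form a cover of $G$, and the output is a $(\T,c)$-sparsifier.
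\end{proof}

\begin{corollary}\label{cor:minimal}
Every inclusion-minimal cover $F$ has at most $2kc^3$ hyperedges.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:cover} and minimality, every hyperedge of $G_F$ is essential. Apply Theorem~\ref{thm:essential} to $G_F$, with $q$ large enough that the success probability is positive.
\end{proof}

\paragraph{Harmonic Functions.}
For each hyperedge $f$, define two linear forms in $y\in\F_q^N$,
\[
L_f(y)=\sum_{g\in N:\ g\cap f\ne\emptyset}\lambda_{f,g}\,y(g),
\qquad
P_f(y)=\sum_{g\in N:\ g\cap f\ne\emptyset}\mu_{f,g}\,y(g),
\]
with independent uniformly random coefficients. Call $y$ \emph{harmonic} if $y(f)=L_f(y)$ for every $f\in E$. The form $P_f$ probes $y$ near $f$, and plays the role of the sink-only copy in \cite{KW20}.

Let $\Lambda=(\lambda_{f,g})_{f,g\in E}$, with entry $0$ when $f\cap g=\emptyset$, and let $\Delta=\det(I-\Lambda)$. If $\Delta\ne0$, every assignment of values to the sources extends uniquely to a harmonic function. The harmonic functions then form a space $\cH$ of dimension $kc$. Let $h_1,\dots,h_{2c}\in\cH$ have independent uniformly random source values, and let $\cR$ be their span. Define
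\[
W=\operatorname{span}\bigl\{\,\bigl(P_f(y)\,P_f(z)\bigr)_{f\in E}\ :\ y\in\cH,\ z\in\cR\,\bigr\}\subseteq\F_q^E .
\]
By bilinearity, $W$ is the row space of the matrix built in Algorithm~\ref{alg:essential}.

\begin{algorithm}[ht]
\caption{\textsc{FindEssential}$(G,\T,c,q)$}\label{alg:essential}
\DontPrintSemicolon
Draw the coefficients $\lambda,\mu$ and the source values of $h_1,\dots,h_{2c}$. If $\Delta=0$, return $\emptyset$.\;
Compute $h_1,\dots,h_{2c}$ and a basis $y_1,\dots,y_{kc}$ of $\cH$.\;
Form the $2kc^2\times m$ matrix with entry $P_f(y_i)P_f(h_j)$ in row $(i,j)$ and column $f$.\;
For $i=1,\dots,c$, let $B_i$ be a maximal independent set of columns outside $B_1\cup\dots\cup B_{i-1}$.\;
\Return $B_1\cup\dots\cup B_c$.\;
\end{algorithm}

\begin{lemma}\label{lem:wronskian}
Fix an essential hyperedge $e$. With probability at least $1-7cm/q$, we have $\Delta\ne0$, and some $w\in W$ has $w(e)\ne0$ and fewer than $c$ nonzero coordinates.
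\end{lemma}

\begin{proof}
Fix a witness $X$ for $e$, and write $C=\partial X$ and $d=2|C|+2\le2c$. For $y\in\F_q^N$, let $y^+$ agree with $y$ on $N_X$ and be zero elsewhere. Define $y^-$ in the same way from $N_{\bar X}$. A node inside $X$ never meets a node inside $\bar X$, so
\begin{equation}\label{eq:local}
L_f(y^-)=P_f(y^-)=0\ \text{ if } f\subseteq X,
\qquad
L_f(y^+)=P_f(y^+)=0\ \text{ if } f\subseteq\bar X.
\end{equation}
Consider the linear map $\Phi:\F_q^N\to\F_q^d$ given by
\[
\Phi(y)=\Bigl(\,\bigl(y(f)\bigr)_{f\in C},\ \bigl(L_f(y^+)\bigr)_{f\in C},\ P_e(y^+),\ P_e(y^-)\Bigr).
\]

\paragraph{Step 1: $\Phi$ maps $\cR$ onto $\F_q^d$.}
Regard the coefficients and the source values as variables. By Cramer's rule, the entries of $\Delta h_i$ are polynomials of degree at most $m+1$. Therefore
\[
Q=\Delta\cdot\det\bigl(\Phi(\Delta h_1),\dots,\Phi(\Delta h_d)\bigr)
\]
is a polynomial of degree at most $m+2c(m+2)\le7cm$. We exhibit a point where it is nonzero.

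Take the paths given by Lemma~\ref{lem:paths} for $X$ and for $\bar X$. These $d$ paths are disjoint except for their ends in $C$. For each step $g\to f$ of a path, set $\lambda_{f,g}=1$, except that for the last step $g\to e$ of each of the two extra paths we set $\mu_{e,g}=1$ instead. Set all other coefficients to $0$. The steps form an acyclic digraph, so $\Lambda$ is nilpotent and $\Delta=1$. A harmonic function $y$ now copies each source value along its path, up to the node before $C$. Hence
\[
\Phi(y)=\bigl(\,(a_f+b_f)_{f\in C},\ (a_f)_{f\in C},\ a',\ b'\,\bigr),
\]
where $a_f,a'$ and $b_f,b'$ are the values of $y$ at the sources of the $X$-paths and of the $\bar X$-paths, respectively. These $d$ sources are distinct, so we can choose source values that make $\Phi(h_1),\dots,\Phi(h_d)$ the standard basis. At this point $Q=1$.

By the Schwartz--Zippel lemma, $Q$ is nonzero at the random point with probability at least $1-7cm/q$. Assume that it is. Then $\Delta\ne0$ and $\Phi(\cR)=\F_q^d$, so we can choose $u,v\in\cR$ with
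\[
\Phi(u)=(0,\dots,0,1,0),\qquad\Phi(v)=(0,\dots,0,0,1).
\]

\paragraph{Step 2: $u$ and $v$ split.}
Let $y\in\{u,v\}$. Since $y$ vanishes on $C$, we have $y=y^++y^-$. We check that $y^+$ is harmonic. If $f\subseteq X$, then $y^+(f)=y(f)=L_f(y)=L_f(y^+)$ by \eqref{eq:local}. If $f\subseteq\bar X$, then $y^+(f)=0=L_f(y^+)$, again by \eqref{eq:local}. If $f\in C$, then $y^+(f)=0=L_f(y^+)$ by the choice of $\Phi(y)$. Thus $u^+,v^+\in\cH$.

\paragraph{Step 3: the Wronskian.}
For $f\in E$, define
\begin{align*}
w(f)&=P_f(u^+)\,P_f(v)-P_f(v^+)\,P_f(u)\\
&=P_f(u^+)\,P_f(v^-)-P_f(v^+)\,P_f(u^-).
\end{align*}
The first line shows that $w\in W$, because $u^+,v^+\in\cH$ and $u,v\in\cR$. The second line and \eqref{eq:local} show that $w$ vanishes outside $C$, and $|C|<c$. Finally, $w(e)=1\cdot1-0\cdot0=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:essential}]
Algorithm~\ref{alg:essential} consists of Gaussian eliminations, and it returns at most $c\cdot2kc^2$ hyperedges. With probability at least $1-7cm^2/q$, the conclusion of Lemma~\ref{lem:wronskian} holds for all essential hyperedges at once. Suppose then that an essential hyperedge $e$ is not returned, and take $w$ from the lemma. For every $i$, column $e$ is a linear combination of the columns in $B_i$. Since $w$ lies in the row space and $w(e)\ne0$, it has a nonzero coordinate in each of the $c$ disjoint sets $B_i$. This contradicts the choice of $w$.
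\end{proof}

\section{An Almost-linear-time Algorithm}\label{sec:fast}

We now prove Part (1) of Theorem~\ref{thm:main}.

\paragraph{Overview of the algorithm.}
Call a hypergraph \emph{$\nu$-lopsided} if each of its light cuts has a side of volume at most $\nu$. In such a hypergraph, a local search can decide whether a hyperedge may be dropped from a cover. This gives an inclusion-minimal cover, which is small by Corollary~\ref{cor:minimal}. Expander decomposition splits a general hypergraph into lopsided pieces at the cost of a few new terminals, so that each round roughly halves the number of hyperedges.

\subsection{Enumeration of Light Cuts}

In the next two lemmas, $G$ has no isolated vertices, its rank is at most $r$, and $\nu\ge rc\ge2$. It is stored by incidence lists together with the degrees. For $A\subseteq V$, let $\cL(A)$ be the family of light cuts $X\supseteq A$ such that $\vol(X)\le\nu$ and every component of $G[X]$ meets $A$. We list it by a standard branching procedure (compare \cite{FV12}).

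\begin{lemma}\label{lem:list}
The family $\cL(A)$ can be listed in $\nu^{O(rc)}$ time. It is empty if $|A|>\nu$.
\end{lemma}

\begin{proof}
The second claim holds because all degrees are positive. For the first, start with $(X,Y)=(A,\emptyset)$. While some vertex outside $X\cup Y$ shares a hyperedge with a vertex of $X$, pick one such vertex and branch on whether it joins $X$ or $Y$. Abandon a branch as soon as $\vol(X)>\nu$ or $|Y|>rc$. When no such vertex is left, output $X$ if it is light. Every output belongs to $\cL(A)$.

Given $X^*\in\cL(A)$, follow the branch that puts a vertex in $X$ exactly when it belongs to $X^*$. Every vertex of $Y$ then lies in a hyperedge of $\partial X^*$, so this branch is never abandoned. It ends with $X=X^*$, since every component of $G[X^*]$ meets $A$.

A branch has at most $\nu+rc+1$ steps, and at most $rc+1$ of them enlarge $Y$. So there are $\nu^{O(rc)}$ branches, and each takes $\poly(\nu)$ time.
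\end{proof}

\subsection{Sparsification of a Lopsided Hypergraph}

\begin{lemma}\label{lem:lopsided}
If $G$ is $\nu$-lopsided, an inclusion-minimal cover can be computed in $m\,\nu^{O(rc)}$ time.
\end{lemma}

\begin{proof}
Start with $F=E$. Consider each hyperedge $e$ once, and delete it from $F$ if $F'=F\setminus\{e\}$ is a cover. The result is inclusion-minimal, because supersets of covers are covers. It remains to test $F'$ in $\nu^{O(rc)}$ time, knowing that $F$ is a cover. Call a cut \emph{good} if it has a replacement with boundary in $F'$.

\paragraph{Which cuts to test.}
We claim that $F'$ is a cover if and only if every cut in $\bigcup_{v\in e}\cL(\{v\})$ is good. These cuts are light, so the condition is necessary. Suppose that it holds, and let $Z$ be light. After replacing $Z$, and complementing it if necessary, we may assume that $\partial Z\subseteq F$ and $\vol(Z)\le\nu$. If $e\notin\partial Z$, then $Z$ is good. Otherwise, let $X$ be the component of $G[Z]$ that meets $e$. By \eqref{eq:components}, $X\in\cL(\{v\})$ for any $v\in e\cap Z$, and $\partial(Z\setminus X)\subseteq F'$. Let $X'$ be a replacement for $X$ with boundary in $F'$. The cut $X'\cup(Z\setminus X)$ contains the same terminals as $Z$. Its boundary lies in $\partial X'\cup\partial(Z\setminus X)\subseteq F'$, and has size at most $|\partial Z|$ by \eqref{eq:components}. So $Z$ is good.

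\paragraph{How to test a cut.}
A light cut $X$ is good if and only if, for $A=\T\cap X$ or for $A=\T\setminus X$, some $Y\in\cL(A)$ satisfies
\[
Y\cap\T=A,\qquad|\partial Y|\le|\partial X|,\qquad\partial Y\subseteq F'.
\]
Indeed, such a $Y$ or its complement is the required replacement. Conversely, any replacement for $X$ is light, so it has a side of volume at most $\nu$. Delete from that side all components without terminals. By \eqref{eq:components} the boundary can only shrink, and we obtain such a $Y$.

The test thus uses $r$ lists of cuts $X$, and two further lists for each $X$. We write down $\T\setminus X$ only if it has at most $\nu$ elements, since its list is empty otherwise. Lemma~\ref{lem:list} gives the time bound.
\end{proof}

\subsection{The Algorithm for General Hypergraphs}

An ordinary graph is a \emph{$\phi$-expander} if every vertex set $Z$ has at least $\phi\min\{\vol(Z),\vol(\bar Z)\}$ edges leaving it.

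\begin{lemma}[{\cite[Theorem 1.2]{SW19}}]\label{lem:expander}
Given a graph with $M$ edges and $\phi\in(0,1)$, a randomized algorithm running in $O(M\log^4M/\phi)$ time finds, with high probability, a partition of the vertices such that every part induces a $\phi$-expander and $O(\phi M\log^3M)$ edges join different parts.
\end{lemma}

We may assume that every part is connected, by turning vertices that are isolated within their part into singleton parts.

\begin{lemma}\label{lem:round}
Let $n,r\ge2$. Suppose that $G$ has at most $n$ vertices, at most $k$ terminals, rank at most $r$, and $m\le cn$ hyperedges. A cover of size at most $2kc^3+m/2$ can be computed in $n(rc\log n)^{O(rc)}$ time, with failure probability polynomially small in $cn$.
\end{lemma}

\begin{proof}
Assume $m\ge1$. The \emph{incidence graph} of $G$ is the bipartite graph joining each hyperedge to its vertices, with isolated vertices omitted. It has $M\le rm$ edges. Partition it by Lemma~\ref{lem:expander}, with $\phi^{-1}=\gamma r^2c^3\log^3(rcn)$ for a large constant $\gamma$. To get the stated failure probability even for small $M$, run the algorithm on $\lceil cn/M\rceil$ disjoint copies and keep the copy with the fewest edges between parts.

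Let $D$ be the set of hyperedges that lie in a different part from one of their vertices. Then $|D|=O(\phi rm\log^3(rcn))$, so $3rc^3|D|\le m/2$ if $\gamma$ is large enough. Let $\T'$ consist of $\T$ and all vertices of hyperedges in $D$. For each part $U_i$ that is not a singleton, let $G_i$ be the hypergraph with vertex set $V_i=V\cap U_i$, hyperedges $e\cap V_i$ for $e\in E\cap U_i$, and terminals $\T'\cap V_i$. Its incidence graph is the connected expander induced by $U_i$.

Each $G_i$ is $\nu$-lopsided for $\nu=rc/\phi$. To see this, let $X$ be light in $G_i$, and let $Z$ consist of $X$ and all hyperedges of $G_i$ that meet $X$. Fewer than $rc$ edges of the expander leave $Z$. So $Z$ or $U_i\setminus Z$ has volume at most $\nu$, and these sets contain $X$ and $V_i\setminus X$, respectively.

Use Lemma~\ref{lem:lopsided} to compute an inclusion-minimal cover $F_i$ of each $G_i$, and return $F=D\cup\bigcup_iF_i$.

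\paragraph{Correctness.}
Let $X$ be light in $G$. Each $X_i=X\cap V_i$ is light in $G_i$, so it has a replacement $X_i'$ with boundary in $F_i$. Obtain $X'$ from $X$ by substituting $X_i'$ for $X_i$, for every $i$. Then $X'$ and $X$ agree on $\T'$. Consequently a hyperedge of $D$ is cut by $X'$ exactly when it is cut by $X$, and the same is true of its restriction in any $G_i$. Every other hyperedge appears intact in exactly one $G_i$. Therefore $\partial_GX'\subseteq F$ and
\[
|\partial_GX'|-|\partial_GX|=\sum_i\bigl(|\partial_{G_i}X_i'|-|\partial_{G_i}X_i|\bigr)\le0 .
\]
So $F$ is a cover.

\paragraph{Size and time.}
By Corollary~\ref{cor:minimal},
\[
|F|\le|D|+2c^3\,(k+r|D|)\le2kc^3+3rc^3|D|\le2kc^3+m/2 .
\]
The decomposition takes $n(rc\log n)^{O(1)}$ time. The covers take $m\,\nu^{O(rc)}$ time in total, where $m\le cn$ and $\nu=(rc\log n)^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (1)]
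We first reduce to at most $cn$ hyperedges, using a sparse certificate as in \cite{NI92,CX18}. For $i=1,\dots,c$, run a breadth-first search through all components of $(V,E\setminus(B_1\cup\dots\cup B_{i-1}))$, and let $B_i$ consist of the hyperedges through which a new vertex is discovered. Then $|B_i|<n$. A hyperedge outside all the $B_i$ has its vertices connected in each $(V,B_i)$. Any boundary containing it therefore meets every $B_i$, and has size at least $c$. So $F=\bigcup_iB_i$ is a cover, and we pass to $G_F$. This takes $O(c(n+p))$ time, and $cp\le p\log_2p+c2^c$.

Next, repeat the following $\lceil\log_2(cn)\rceil$ times: compute a cover by Lemma~\ref{lem:round} and contract all other hyperedges. Contraction does not increase the rank or the number of vertices, terminals or hyperedges, so the lemma keeps applying. If $m_j$ hyperedges remain after $j$ rounds, then
\[
m_{j+1}-4kc^3\le(m_j-4kc^3)/2 .
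\]
Since $m_0<cn$, at most $4kc^3$ hyperedges remain at the end. With high probability all rounds succeed, and then Lemma~\ref{lem:cover} shows that the result is a $(\T,c)$-sparsifier of $G$. The total time is $O(p\log p)+n(rc\log n)^{O(rc)}$.
\end{proof}

\begin{thebibliography}{HKNR98}

\bibitem[BK15]{BK15}
A.~A. Bencz\'ur and D.~R. Karger.
Randomized approximation schemes for cuts and flows in capacitated graphs.
\emph{SIAM J. Comput.}, 44(2), 2015.

\bibitem[CDK+21]{CDK21}
P.~Chalermsook, S.~Das, Y.~Kook, B.~Laekhanukit, Y.~P. Liu, R.~Peng, M.~Sellke, and D.~Vaz.
Vertex sparsification for edge connectivity.
In \emph{SODA}, 2021. arXiv:2007.07862.

\bibitem[CKN20]{CKN20}
Y.~Chen, S.~Khanna, and A.~Nagda.
Near-linear size hypergraph cut sparsifiers.
In \emph{FOCS}, 2020.

\bibitem[CLL13]{CLL13}
H.~Y. Cheung, L.~C. Lau, and K.~M. Leung.
Graph connectivities, network coding, and expander graphs.
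\emph{SIAM J. Comput.}, 42(3), 2013.

\bibitem[CO24]{CO24}
K.~Cho and E.~Oh.
Mimicking networks for constrained multicuts in hypergraphs.
In \emph{ISAAC}, 2024. arXiv:2409.12548.

\bibitem[CX18]{CX18}
C.~Chekuri and C.~Xu.
Minimum cuts and sparsification in hypergraphs.
\emph{SIAM J. Comput.}, 47(6), 2018.

\bibitem[ESW26]{ESW26}
E.~Eiben, R.~Sharma, and M.~Wahlstr\"om.
Quasi-polynomial-sized vertex multicut-mimicking networks and kernelization for Vertex Multiway Cut.
arXiv:2611.07880, 2026.

\bibitem[FHL08]{FHL08}
U.~Feige, M.~Hajiaghayi, and J.~R. Lee.
Improved approximation algorithms for minimum weight vertex separators.
\emph{SIAM J. Comput.}, 38(2), 2008.

\bibitem[FNS+20]{FNS20}
S.~Forster, D.~Nanongkai, T.~Saranurak, L.~Yang, and S.~Yingchareonthawornchai.
Computing and testing small connectivity in near-linear time and queries via fast local cut algorithms.
In \emph{SODA}, 2020.

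\bibitem[FV12]{FV12}
F.~V. Fomin and Y.~Villanger.
Treewidth computation and extremal combinatorics.
\emph{Combinatorica}, 32(3), 2012.

\bibitem[HKNR98]{HKNR98}
T.~Hagerup, J.~Katajainen, N.~Nishimura, and P.~Ragde.
Characterizing multiterminal flow networks and computing flows in networks of small treewidth.
\emph{J. Comput. Syst. Sci.}, 57(3), 1998.

\bibitem[JHSZ22]{JHSZ22}
H.~Jiang, S.-E. Huang, T.~Saranurak, and T.~Zhang.
Vertex sparsifiers for hyperedge connectivity.
In \emph{ESA}, 2022. arXiv:2207.04115.

\bibitem[JS21]{JS21}
W.~Jin and X.~Sun.
Fully dynamic $s$-$t$ edge connectivity in subpolynomial time.
In \emph{FOCS}, 2021.

\bibitem[KK26]{KK26}
T.~Koana and S.~Kumabe.
A deterministic polynomial kernel for odd cycle transversal.
arXiv:2609.29141, 2026.

\bibitem[KPS25]{KPS25}
S.~Khanna, A.~Putterman, and M.~Sudan.
Efficient algorithms and new characterizations for CSP sparsification.
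In \emph{STOC}, 2025.

\bibitem[KW20]{KW20}
S.~Kratsch and M.~Wahlstr\"om.
Representative sets and irrelevant vertices: New tools for kernelization.
\emph{J. ACM}, 67(3), 2020.

\bibitem[Liu23]{Liu23}
Y.~P. Liu.
Vertex sparsification for edge connectivity in polynomial time.
In \emph{ITCS}, 2023. arXiv:2011.15101.

\bibitem[LLW88]{LLW88}
N.~Linial, L.~Lov\'asz, and A.~Wigderson.
Rubber bands, convex embeddings and graph connectivity.
\emph{Combinatorica}, 8(1), 1988.

\bibitem[Mas72]{Mas72}
J.~H. Mason.
On a class of matroids arising from paths in graphs.
\emph{Proc. London Math. Soc.}, 25, 1972.

\bibitem[NI92]{NI92}
H.~Nagamochi and T.~Ibaraki.
A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of a $k$-connected graph.
\emph{Algorithmica}, 7, 1992.

\bibitem[Sch80]{Sch80}
J.~T. Schwartz.
Fast probabilistic algorithms for verification of polynomial identities.
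\emph{J. ACM}, 27(4), 1980.

\bibitem[SW19]{SW19}
T.~Saranurak and D.~Wang.
Expander decomposition and pruning: Faster, stronger, and simpler.
In \emph{SODA}, 2019. arXiv:1812.08958.

\bibitem[SY22]{SY22}
T.~Saranurak and S.~Yingchareonthawornchai.
Deterministic small vertex connectivity in almost linear time.
In \emph{FOCS}, 2022. arXiv:2210.13739.

\bibitem[Zip79]{Zip79}
R.~Zippel.
Probabilistic algorithms for sparse polynomials.
In \emph{EUROSAM}, 1979.

\end{thebibliography}

\end{document}
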